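\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsthm,amsmath,enumerate}
\numberwithin{equation}{section}

\newcommand\eps{\varepsilon}
\newcommand\C{\mathbb{C}}
\newcommand\D{\mathbb{D}}
\newcommand\R{\mathbb{R}}
\newcommand\T{\mathbb{T}}
\newcommand\A{\mathcal{A}}
\newcommand\E{\mathcal{E}}
\newcommand\F{\mathcal{F}}
\newcommand\h{\mathcal{H}}
\newcommand\K{\mathcal{K}}
\newcommand\M{\mathcal{M}}
\newcommand\N{\mathcal{N}}
\newcommand\bx{\mathbf{x}}
\newcommand\by{\mathbf{y}}
\newcommand\inv{^{-1}}
\newcommand\cb{\mathrm{cb}}
\newcommand\ip[2]{\langle #1,#2\rangle}
\newcommand\bbm{\begin{bmatrix}}
\newcommand\ebm{\end{bmatrix}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\spn}{span}

\theoremstyle{definition}
\newtheorem{defin}[equation]{Definition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
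\newtheorem{thm}[equation]{Theorem}
\newtheorem{conj}[equation]{Conjecture}
\newtheorem{fact}[equation]{Fact}
\newtheorem{rem}[equation]{Remark}

\begin{document}

\title[The complete Clou\^atre--Ostermann--Ransford conjecture]
{On the Complete Clou\^atre--Ostermann--Ransford Conjecture for Uniform Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $\theta$ be a continuous unital homomorphism of a uniform algebra $\A$ into the
$n\times n$ matrices, and let $\alpha$ be a unital antilinear complete contraction on
$\A$. Clou\^atre, Ostermann and Ransford conjectured that if the map
\[
f\mapsto \tfrac12\big(\theta(f)+\theta(\alpha f)^*\big)
\]
is completely contractive, then $\|\theta\|_{\cb}\le2$. The scalar form of this
statement is now a theorem. So is the case $n\le3$, and so is the complete Crouzeix
inequality, which motivated it. We show that the conjecture is false. Our example has
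$n=12$, the algebra is the bidisc algebra, and $\alpha$ is multiplicative and may be taken
arbitrarily close to a scalar-valued map.

The example involves two-term strange dilations
\[
X_1^j+X_2^j=2P_\h U^j|_\h,\qquad j=1,2,\dots,
\]
like those by which Agler, Lykova and Young describe the operators with numerical range in an
ellipse. We construct such a dilation in which $X_2^*$ is a polynomial in $X_1$, while
the disc is not a complete $2$-spectral set for $X_1$. Thus the abstract theorem of Lorist and
Schwenninger has no completely bounded version with constant $2$, even for the disc algebra.

We also prove that the hypotheses of the conjecture imply $\|\theta\|_{\cb}<7/3$. The
optimal constant is therefore neither $2$ nor $1+\sqrt2$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We begin with the conjecture and its history, and then state our three theorems.

The open unit disc and the unit circle are written $\D$ and $\T$, and $M_n$ is the algebra
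of complex $n\times n$ matrices. Scalars are identified with multiples of the identity,
and $\re X=\frac12(X+X^*)$. A map on an algebra $\A$, linear or antilinear, acts on
matrices over $\A$ entry by entry. The supremum of the resulting norms, over all matrix
sizes, is $\|\cdot\|_{\cb}$, and a map is \emph{completely contractive} if this is at
most $1$.

\medskip
\begin{center}{\sc 1.1. Crouzeix's inequality and its abstract form}\end{center}

Crouzeix \cite{Cr04} conjectured that $\|p(T)\|\le 2\sup_{W(T)}|p|$ for every matrix $T$
and polynomial $p$, where $W(T)$ is the numerical range. Crouzeix and Palencia \cite{CP},
building on \cite{DD}, obtained the constant $1+\sqrt2$. Their proof uses two properties
of a smoothly bounded convex domain $\Omega\supseteq W(T)$. If $\alpha f$ is the Cauchy
transform of $\bar f$, then $\alpha$ is a contraction on the algebra $A(\Omega)$, and so is
the map $f\mapsto\frac12(f(T)+(\alpha f)(T)^*)$. Both maps are given by positive kernels,
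and so are completely contractive. After the analysis in \cite{RS}, Clou\^atre, Ostermann
and Ransford \cite{COR} proposed these properties as axioms.

\begin{defin}\label{def.adm}
Let $\A$ be a uniform algebra, $\theta:\A\to M_n$ a continuous unital homomorphism and
$\alpha:\A\to\A$ a unital antilinear map. Put
\[
\theta_\alpha(f)=\tfrac12\big(\theta(f)+\theta(\alpha f)^*\big),\qquad f\in\A.
\]
We call the triple $(\A,\theta,\alpha)$ \emph{admissible} if $\alpha$ and $\theta_\alpha$
are completely contractive.
\end{defin}

The scalar conjecture \cite[Conjecture 1.2]{COR} asserts that $\|\theta\|\le2$ when
$\alpha$ and $\theta_\alpha$ are contractive. The complete conjecture
\cite[Conjecture 6.1]{COR} is posed for operator algebras in general. For uniform
algebras, the setting in which the question arose, it reads as follows.

\begin{conj}\label{conj}
If $(\A,\theta,\alpha)$ is admissible, then $\|\theta\|_{\cb}\le2$.
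\end{conj}

\begin{center}{\sc 1.2. What is known}\end{center}

Crouzeix's conjecture was proved in 2026 by Jin \cite{Jin} and by Lorist and Schwenninger
\cite{LS}. The latter authors showed that $\|\theta\|\le2$ whenever $\theta_\alpha$ is
completely positive, with $\alpha$ merely bounded. They pointed out that their method
does not directly give a completely bounded statement \cite[Section 3]{LS}. The scalar
conjecture of \cite{COR} was proved by Badea, O'Loughlin and Virtanen \cite{BOV}.

Several cases of Conjecture \ref{conj} have been confirmed. Hartz and McCarthy \cite{HM}
treated scalar-valued $\alpha$, which includes the theorem of Okubo and Ando \cite{OA} on
the numerical radius. \AA hag, Czy\.z and Virtanen \cite{ACV} proved it for $n\le3$, for
uniform algebras and their quotients. The complete Crouzeix inequality was proved by
OpenAI \cite{OAI1,OAI2}, and the method was extended to other classes of operators by
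Putinar and Tsikalas \cite{PT}. The proofs in \cite{OAI1,OAI2} use the Faber polynomials
of the domain, and not just the axioms above.

For noncommutative operator algebras see \cite[Theorem 1.3]{ACV}. The homomorphism there
has noncommutative range, and so cannot be defined on a uniform algebra. As far as we know,
Conjecture \ref{conj} has remained open for every $n\ge4$.

\medskip
\begin{center}{\sc 1.3. Strange dilations with two terms}\end{center}

Our construction has a parallel in the work of Agler, Lykova and Young \cite{ALY} on ellipses. We
borrow their terminology, which goes back to Berger \cite{Be}.

\begin{defin}\label{def.strange}
A pair $(X_1,X_2)$ of operators on a Hilbert space $\h$ has a \emph{strange dilation} if
there are a Hilbert space $\K$, an isometry $I:\h\to\K$ and a unitary $U$ on $\K$ such that
\begin{equation}\label{strange}
X_1^j+X_2^j=2I^*U^jI,\qquad j=1,2,\dots.
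\end{equation}
\end{defin}

Berger's theorem concerns the case $X_2=0$. It is shown in \cite{ALY} that a generic
matrix has numerical range in the ellipse with semi-axes $1\pm\delta$ exactly when it is
the sum of a pair satisfying \eqref{strange} and $X_1X_2=\delta$. The idea is to trade
one operator for two, to verify \eqref{strange} through the positivity of a Herglotz
function, and to view the pair as living on the slice $zw=\delta$ of the bidisc. That slice
is preserved by the interchange of the coordinates.

The hypothesis of Conjecture \ref{conj} has the same two-term shape. We shall take for
$\alpha$ a scaled interchange of the coordinates of the bidisc, and for $\theta$ the
functional calculus of a commuting pair. The new feature is that the product of the pair is
not a scalar. It has two eigenvalues of opposite sign, so that the pair lives on two slices
at once. None of the theorems of \cite{ALY} is needed in our proofs.

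\medskip
\begin{center}{\sc 1.4. The conjecture fails on the bidisc}\end{center}

Consider the matrix polynomial
\begin{equation}\label{defF}
F(z)=\frac1{\sqrt2}\bbm z&z^2\\ z^2&-z^3\ebm .
\end{equation}
It is unitary on $\T$, so its supremum norm on $\D$ is $1$. Our main result, proved in
Section \ref{sec.torus}, is the following.

\begin{thm}\label{thm.main}
Let $0<\gamma\le1$. There are commuting matrices $T,G\in M_{12}$ and a number
$\kappa\in[-\gamma,\gamma]$ such that the formulae
\begin{equation}\label{triple}
\theta(f)=f(T,\gamma\inv G),\qquad
(\alpha f)(z,w)=\overline{f(\gamma\bar w,\kappa\bar z)}
\end{equation}
define an admissible triple on the bidisc algebra $A(\D^2)$, and $\|F(T)\|>2$. In
particular $\|\theta\|_{\cb}>2$, and Conjecture \ref{conj} is false.
\end{thm}

By the Schwarz lemma, $\alpha$ is within $2\gamma$, in the completely bounded norm, of the
scalar-valued map $f\mapsto\overline{f(0)}$. So the bound $2$ for scalar-valued $\alpha$ does
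not survive small perturbations. On adding copies of evaluation at the origin
to $\theta$, one obtains counterexamples for every $n\ge12$.

\medskip
\begin{center}{\sc 1.5. A single matrix}\end{center}

In our example $G$ is a multiple of $T^5$. This yields a statement in one variable, which
is proved in Section \ref{sec.circle}.

\begin{thm}\label{thm.disc}
There are a matrix $T\in M_{12}$ with spectrum in $\D$ and a number $c>0$ such that the
pair $(T,cT^{*5})$ has a strange dilation and $\|F(T)\|>2$. Moreover, if
$\theta(f)=f(T)$, then there is a bounded unital antilinear map $\alpha$ on the disc
algebra for which $\theta_\alpha$ is completely contractive.
\end{thm}

By \cite{LS}, this matrix satisfies $\|f(T)\|\le2\|f\|_\infty$ for all scalar $f$. Thus the
restriction to scalar functions in the abstract theorem of \cite{LS} cannot be removed. By
von Neumann's inequality for matrix polynomials, no $S$ with $\|S\|\|S\inv\|\le2$ makes
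$STS\inv$ a contraction.

\medskip
\begin{center}{\sc 1.6. The optimal constant}\end{center}

Let $\mathbf K$ be the supremum of $\|\theta\|_{\cb}$ over all admissible triples. The
argument of Crouzeix and Palencia gives $\mathbf K\le1+\sqrt2$. In Section \ref{sec.upper}
we lower this bound.

\begin{thm}\label{thm.upper}
Every admissible triple satisfies $\|\theta\|_{\cb}<7/3$. Hence $2<\mathbf K\le7/3$.
\end{thm}

We do not determine $\mathbf K$. Nor do we decide whether the conjecture holds for
$4\le n\le11$, or for the disc algebra when $\alpha$ is required to be completely
contractive.

\section{A condition for a pair to have a strange dilation}\label{sec.herglotz}

In this section the hypotheses of our first two theorems are reduced to the positivity of
explicit matrix functions. Integrals over $\T$ and $\T^2$ are taken with respect to
normalized Haar measure. The first lemma is the Herglotz criterion that underlies
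\cite{ALY}, stated for an arbitrary pair.

\begin{lem}\label{lem.circle}
Let $X_1,X_2\in M_n$ have spectra in $\D$, and put
\[
P(t)=2\re\big[(1-\bar tX_1)\inv+(1-\bar tX_2)\inv-1\big],\qquad t\in\T.
\]
If $P(t)\ge0$ for all $t$, then $(X_1,X_2)$ has a strange dilation.
\end{lem}

\begin{proof}
Expansion in powers of $t$ gives $\int P=2$ and $\int t^jP(t)=X_1^j+X_2^j$ for $j\ge1$.
Take $\K=L^2(\T,\C^n)$, let $Ih=(P/2)^{1/2}h$, and let $U$ be multiplication by $t$.
\end{proof}

On the torus, the Fourier coefficients outside the two quadrants
$\pm\mathbb{Z}_+^2$ are at our disposal. This accounts for the term $Y$ below.

\begin{prop}\label{prop.torus}
Let $0<\gamma\le1$ and $\kappa\in[-\gamma,\gamma]$. Let $T,G\in M_n$ commute, and suppose
that $T$ and $\gamma\inv G$ have spectra in $\D$. Let $Y$ be an $M_n$-valued polynomial with
$Y(0)=0$, and put
\begin{multline*}
P(t,s)=2\re\big[(1-\bar s\gamma\inv G)\inv(1-\bar tT)\inv\\
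+(1-\bar s\kappa T^*)\inv(1-\bar tG^*)\inv-1+\bar sY(t)\big].
\end{multline*}
If $P\ge0$ on $\T^2$, then \eqref{triple} defines an admissible triple on $A(\D^2)$.
\end{prop}

\begin{proof}
By Cauchy's formula, $\theta$ is a continuous unital homomorphism. The map $\alpha$ takes
$A(\D^2)$ into itself and is unital and antilinear. It is completely contractive because
conjugating the entries of a matrix does not change its norm.

For $f=z^jw^l$ we have $\alpha f=(\gamma w)^j(\kappa z)^l$, and so
\[
2\theta_\alpha(f)=T^j(\gamma\inv G)^l+G^{*j}(\kappa T^*)^l.
\]
This equals $\int t^js^lP(t,s)$ for all $j,l\ge0$. Indeed, $\bar sY(t)$ contains only strictly
positive powers of $t$, and its adjoint carries the factor $s$, so neither contributes.
By continuity, $\theta_\alpha(f)=\frac12\int fP$ for all $f\in A(\D^2)$. Thus
$\theta_\alpha(f)=I^*M_fI$, where $M_f$ is multiplication by $f$ on $L^2(\T^2,\C^n)$ and
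$Ih=(P/2)^{1/2}h$ is an isometry. Hence $\theta_\alpha$ is completely contractive.
\end{proof}

\section{A commuting pair on two slices of the bidisc}\label{sec.pair}

Let $\h=\h_1\oplus\dots\oplus\h_6$, where each $\h_j$ is a copy of $\C^2$. We name the
standard bases of the six summands, in order,
\[
(a_1,a_2),\quad(a_3,x_2),\quad(x_1,m_1),\quad(y_1,m_2),\quad(b_3,y_2),\quad(b_1,b_2).
\]
Let
\[
Q=\frac1{\sqrt2}\bbm1&1\\1&-1\ebm,\qquad \Delta=\bbm\sqrt2&0\\0&1\ebm,\qquad
V=\frac1{24}Q-\frac{37\sqrt2}{12}.
\]
Note that $Q=Q^*$, $Q^2=1$ and $\tr Q=0$. For $\eps>0$ define
\begin{gather*}
A_1=\bbm1&0\\-4\eps&\eps\ebm,\qquad A_2=\bbm\eps&0\\0&\sqrt2\ebm,\qquad
A_3=\Delta(Q+\eps^2V)\Delta,\\
A_4=A_2,\qquad A_5=A_1^*,\qquad A_6=-\frac{\eps}{\sqrt2}\bbm2&6\\6&31\ebm .
\end{gather*}

\begin{defin}\label{def.pair}
Let $T$ be the operator on $\h$ that maps $\h_j$ to $\h_{j+1}$ by the matrix $A_j$, with
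indices read modulo $6$. Let $G=\eps\inv T^5$.
\end{defin}

Clearly $G$ commutes with $T$, and it maps $\h_{j+1}$ to $\h_j$. Let $B_j$ be the matrix of
that block. Let $J$ be the symmetry that interchanges $\h_j$ and $\h_{7-j}$ and acts as the
identity in the standard bases. Since $A_3$ and $A_6$ are self-adjoint,
\begin{equation}\label{flip}
JTJ=T^*,\qquad JGJ=G^*,\qquad Jx_i=y_i,\qquad Ja_i=b_i.
\end{equation}

\begin{lem}\label{lem.G}
The entries of $G$ are polynomials in $\eps$ that vanish at $0$. Up to terms of order
$\eps^3$,
\[
B_1=\bbm0&-4\eps\\-13\eps^2&\eps\ebm,\quad
B_2=\bbm0&-2\sqrt2\,\eps\\-13\eps^2&\frac{17}{\sqrt2}\eps^2\ebm,\quad
B_3=\eps^2\bbm-\sqrt2&2\\2&-15\sqrt2\ebm .
\]
Furthermore $B_4=B_2^*$ and $B_5=B_1^*$.
\end{lem}

\begin{proof}
Direct multiplication gives
\[
A_2A_1=\eps\bbm1&0\\-4\sqrt2&\sqrt2\ebm=(A_5A_4)^*,\qquad
A_6A_5A_4=\eps^2B,\quad B=\bbm-\sqrt2&2\\-3\sqrt2&-7\ebm,
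\]
and
\[
BA_3=B\bbm\sqrt2&1\\1&-\frac1{\sqrt2}\ebm+O(\eps^2)
=\bbm0&-2\sqrt2\\-13&\frac1{\sqrt2}\ebm+O(\eps^2).
\]
Now $B_1=\eps BA_3A_2$, $B_2=\eps A_1BA_3$ and $B_3=\eps A_2A_1B$, which yields the three
formulae. The relations for $B_4$ and $B_5$ follow from \eqref{flip}. Finally,
$B_6=\eps\inv(A_5A_4)A_3(A_2A_1)$ is a polynomial divisible by $\eps$.
\end{proof}

\begin{lem}\label{lem.norm}
For every $\eps>0$ we have $\|F(T)\|\ge2+\eps^2/12$.
\end{lem}

\begin{proof}
The $(i,j)$ entry of $F$ is $Q_{ij}z^{i+j-1}$. Let $e_1,e_2$ be the standard basis of $\C^2$.
The vector $T^{j-1}x_j$ lies in $\h_3$, and $\Delta$ maps it to $\sqrt2e_j$. Likewise
$T^{*(i-1)}y_i$ lies in $\h_4$, and $\Delta$ maps it to $\sqrt2e_i$. Hence
\begin{equation}\label{entries}
\ip{T^{i+j-1}x_j}{y_i}=2(Q+\eps^2V)_{ij}.
\end{equation}
For the unit vectors $x=(x_1\oplus x_2)/\sqrt2$ and $y=(y_1\oplus y_2)/\sqrt2$ it follows that
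\[
\ip{F(T)x}{y}=\tr\big(Q(Q+\eps^2V)\big)=2+\eps^2/12. \qedhere
\]
\end{proof}

\begin{rem}
The product $TG$ leaves each $\h_j$ invariant, and its six blocks are similar to one another
for small $\eps$. The block on $\h_3$ is
\[
B_3A_3=\eps^2\bbm0&-2\sqrt2\\-13\sqrt2&17\ebm+O(\eps^4),
\]
and the displayed matrix has determinant $-52$. So $\h$ is a non-orthogonal direct sum of two
subspaces, invariant under $T$ and $G$, on which $TG=\delta_+>0$ and $TG=\delta_-<0$
respectively. These are the two slices mentioned in the introduction.
\end{rem}

\section{The existence of a strange dilation}\label{sec.circle}

We shall apply Lemma \ref{lem.circle} to $(T,G^*)$ for small $\eps$. First we remove most of
the dependence on $t$. For $\omega\in\T$, let $T_\omega$ be obtained from $T$ by multiplying
the block $A_6$ by $\omega$. Let $G_\omega=\bar\omega\eps\inv T_\omega^5$, which is
obtained from $G$ by multiplying the block $B_6$ by $\bar\omega$. If $D_t$ is the unitary
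that acts on $\h_j$ as $t^j$, for $j=1,\dots,6$, then
\begin{equation}\label{gauge}
D_t(\bar tT)D_t^*=T_\omega,\qquad D_t(tG)D_t^*=G_\omega,\qquad\text{where }\omega=\bar t^{\,6}.
\end{equation}
Hence the matrix $P(t)$ of Lemma \ref{lem.circle}, for the pair $(T,G^*)$, is unitarily
equivalent to
\begin{equation}\label{defN}
N=2\re\big[(1-T_\omega)\inv+(1-G_\omega)\inv-1\big].
\end{equation}

Write
\[
T_\omega=T_0+\eps T_1+\eps^2T_2,\qquad G_\omega=\eps G_1+\eps^2G_2+O(\eps^3),
\]
and decompose $\h$ as the orthogonal sum of
\[
\E=\spn\{a_1,a_2,a_3\},\quad \M=\spn\{x_1,x_2,m_1,m_2,y_1,y_2\},\quad
\F=\spn\{b_1,b_2,b_3\}.
\]
The next lemma is read off from Definition \ref{def.pair} and Lemma \ref{lem.G}.

\begin{lem}\label{lem.structure}
\begin{enumerate}[(i)]
\item $T_0$ is nilpotent, and $\E$, $\M$, $\F$ reduce it. It acts by
\begin{gather*}
a_1\mapsto a_3,\qquad b_3\mapsto b_1,\qquad x_2\mapsto\sqrt2m_1,\qquad m_2\mapsto\sqrt2y_2,\\
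x_1\mapsto\sqrt2y_1+m_2,\qquad m_1\mapsto y_1-m_2/\sqrt2,
\end{gather*}
and it annihilates the other basis vectors.
\item $T_1$ maps $\E$ into $\M$, $\M$ into $\F$ and $\F$ into $\E$. We have
\[
T_1^*x_1=a_3,\qquad T_1^*x_2=-4a_1+a_2,\qquad T_1^*m_i=T_1^*y_i=0.
\]
\item $G_1$ maps $\M$ into $\E$, $\E$ into $\F$ and $\F$ into $\M$. We have
\[
G_1x_1=0,\qquad G_1x_2=-4a_1+a_2,\qquad G_1y_i=0.
\]
\item $T_2$ has a single nonzero block, namely $\Delta V\Delta:\h_3\to\h_4$.
\item The compression of $G_2$ to $\spn\{x_1,x_2,y_1,y_2\}$ has just three nonzero entries:
\[
\ip{G_2x_1}{x_2}=\ip{G_2y_2}{y_1}=-13,\qquad \ip{G_2y_1}{x_1}=-\sqrt2.
\]
\item All these operators are real and independent of $\omega$, except for the blocks
of $T_1$ from $\F$ to $\E$ and of $G_1,G_2$ from $\E$ to $\F$.
\end{enumerate}
\end{lem}

Since $T_0$ is nilpotent and $G=O(\eps)$, the spectral radii of $T$ and $G$ tend to $0$ with
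$\eps$. Put $R=(1-T_0)\inv$. The subspaces $\E,\M,\F$ reduce $R$. Uniformly in $\omega$, we
have $N=N_0+\eps N_1+\eps^2N_2+O(\eps^3)$, where
\begin{equation}\label{expand}
\begin{gathered}
N_0=2\re R,\qquad N_1=2\re(RT_1R+G_1),\\
N_2=2\re\big(RT_2R+RT_1RT_1R+G_2+G_1^2\big).
\end{gathered}
\end{equation}
Define isometries $\bx,\by:\C^2\to\h$ by $\bx e_i=x_i$ and $\by e_i=y_i$, and let
\[
\nu=\bx-\by Q:\C^2\to\M .
\]
The matrix units of $M_2$ are written $E_{ij}$.

\begin{lem}\label{lem.N0}
$N_0\ge0$, and $\ker N_0$ is the range of $\nu$. The vectors $a_1+a_3$ and $b_1+b_3$ are
eigenvectors of $N_0$ with eigenvalue $3$.
\end{lem}

\begin{proof}
On $\E$ and on $\F$ we have $N_0=2+T_0+T_0^*$. This is positive definite and has the stated
eigenvectors. On $\M$, in the basis $x_1,x_2,m_1,m_2,y_1,y_2$,
\[
N_0=\bbm
2&0&0&1&\sqrt2&\sqrt2\\
0&2&\sqrt2&-1&\sqrt2&-\sqrt2\\
0&\sqrt2&2&-\frac1{\sqrt2}&1&-1\\
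1&-1&-\frac1{\sqrt2}&2&0&\sqrt2\\
\sqrt2&\sqrt2&1&0&2&0\\
\sqrt2&-\sqrt2&-1&\sqrt2&0&2
\ebm .
\]
The last two columns are the sum and the difference of the first two, divided by $\sqrt2$.
Thus $N_0\nu=0$. In the leading $4\times4$ block, the Schur complement of the leading
$2\times2$ block is the identity, so the $4\times4$ block is positive definite. Since $\M$ is
spanned by $x_1,x_2,m_1,m_2$ and the range of $\nu$, the lemma follows.
\end{proof}

Let $N_0^\dagger$ be the operator that inverts $N_0$ on $(\ker N_0)^\perp$ and vanishes on
$\ker N_0$.

\begin{lem}\label{lem.N1}
For all $\omega\in\T$,
\[
\nu^*N_1\nu=0\qquad\text{and}\qquad \nu^*N_1N_0^\dagger N_1\nu=\tfrac23+\tfrac{\sqrt2}3Q.
\]
\end{lem}

\begin{proof}
By Lemma \ref{lem.structure},
\[
N_1\nu=(R^*T_1^*R^*+G_1)\nu+(RT_1R+G_1^*)\nu .
\]
The first summand has range in $\E$, the second has range in $\F$, and neither depends on
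$\omega$. This proves the first assertion.

We have $\bx^*R\bx=1$, and $\by^*R\bx=2Q$ by \eqref{entries} with $\eps=0$. Hence
$\bx^*R^*\nu=1-2Q^2=-1$. By Lemma \ref{lem.structure}(i) and (ii),
\[
R^*T_1^*R^*\nu e_1=-(a_1+a_3),\qquad R^*T_1^*R^*\nu e_2=-(-4a_1+a_2).
\]
By part (iii) of that lemma, $G_1\nu e_1=0$ and $G_1\nu e_2=-4a_1+a_2$. So the first summand
is $-(a_1+a_3)e_1^*$. Since $J\nu=-\nu Q$, the relations \eqref{flip} show that the second
summand is $(b_1+b_3)e_1^*Q$. By Lemma \ref{lem.N0},
\[
\nu^*N_1N_0^\dagger N_1\nu=\tfrac23\big(E_{11}+QE_{11}Q\big)
=\tfrac23\big(1+\tfrac1{\sqrt2}Q\big). \qedhere
\]
\end{proof}

\begin{lem}\label{lem.N2}
For all $\omega\in\T$ we have $\nu^*N_2\nu=\frac56+\frac{\sqrt2}3Q$.
\end{lem}

\begin{proof}
The operators $RT_1RT_1R$ and $G_1^2$ map $\M$ into $\E$ and $\F$ respectively, so they
contribute nothing. If $P_j$ is the projection onto $\h_j$, then $\Delta P_3R\nu=\sqrt2$ and
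$\Delta P_4R^*\nu=-\sqrt2Q$. Therefore $\nu^*RT_2R\nu=-2QV$, and
\[
2\re(\nu^*RT_2R\nu)=-4QV=-\tfrac16+\tfrac{37\sqrt2}3Q.
\]
By Lemma \ref{lem.structure}(v),
\[
\nu^*G_2\nu=-13E_{21}-13QE_{12}Q+\sqrt2E_{11}Q.
\]
Let $X=E_{12}+E_{21}$. Then $X+QXQ=\sqrt2Q$ and $\sqrt2(E_{11}Q+QE_{11})=1+\sqrt2Q$. Hence
\[
2\re(\nu^*G_2\nu)=1-12\sqrt2\,Q.
\]
Adding the two contributions gives the result.
\end{proof}

Lemmas \ref{lem.N1} and \ref{lem.N2} combine to give the identity on which the example depends:
\begin{equation}\label{key}
\nu^*N_2\nu-\nu^*N_1N_0^\dagger N_1\nu=\tfrac16 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm.disc}]
By Lemmas \ref{lem.N0} and \ref{lem.N1}, the identity \eqref{key} and the perturbation lemma
in the Appendix (Lemma \ref{lem.schur}), $N>0$ for all $\omega\in\T$ once $\eps$ is small.
Fix such an $\eps$, for which also $T$ and $G$ have spectra in $\D$. By Lemma
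\ref{lem.circle}, the pair $(T,G^*)$ has a strange dilation $(\K,I,U)$. Here
$G^*=cT^{*5}$ with $c=\eps\inv$. By Lemma \ref{lem.norm}, $\|F(T)\|>2$.

For $f$ in the disc algebra, the matrix $f(G^*)^*$ is a polynomial in $G$, and hence in $T$.
Let $\alpha f$ be the unique polynomial, of degree less than that of the minimal polynomial
of $T$, such that $(\alpha f)(T)=f(G^*)^*$. Then $\alpha$ is bounded, unital and
antilinear. Moreover
\[
\theta_\alpha(f)=\tfrac12\big(f(T)+f(G^*)\big)=I^*f(U)I,
\]
so that $\theta_\alpha$ is completely contractive.
\end{proof}

\begin{rem}
The following comments explain the choice of constants and play no part in the proofs. The
operator $T_0|_\M$ is a block version of the extremal matrices of Crabb \cite{Crabb}, with
$\|F(T_0)\|=2$. In general, first-order perturbations of it reduce the left hand side of
\eqref{key}. The long vector $T_1^*x_2$ causes no loss, because it is cancelled by $G_1x_2$.
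It nevertheless has a large negative inner product with $T_0^*T_1^*x_1=a_1$. Since $G$
commutes with $T$, this forces the negative entry $\ip{G_2y_1}{x_1}$, which more than pays
for the loss caused by $T_1^*x_1$. Two vectors $x_1,x_2$ are needed for this, which is why
the effect is invisible to scalar functions.
\end{rem}

\section{Passing from the circle to the torus}\label{sec.torus}

The map $\alpha$ just constructed is bounded, but we have no control of its norm. We now
make it contractive by treating $G$ as a second variable. The free term $Y$ of Proposition
\ref{prop.torus}, together with the parameter $\kappa$, will be chosen so as to leave
\eqref{key} undisturbed.

Say that an operator $Z$ on $\h$ is \emph{descending} if its block from $\h_j$ to $\h_i$ is
zero unless $j-i\ge2$, where $1\le i,j\le6$. In that case
\begin{equation}\label{defY}
\bar t\,D_t^*ZD_t
\end{equation}
is a polynomial in $t\in\T$ without constant term, since its block from $\h_j$ to $\h_i$
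carries the factor $t^{j-i-1}$.

\begin{lem}\label{lem.Z}
There are descending operators $Z_1,Z_2$ and a real number $k$, independent of $\omega$,
such that
\[
\Gamma_1=G_1R+Z_1\qquad\text{and}\qquad\Gamma_2=G_2R+G_1RT_1R+kT_0^*+Z_2
\]
satisfy $\Gamma_1\nu=\Gamma_1^*\nu=0$ and $\nu^*\Gamma_2\nu=0$ for all $\omega\in\T$.
\end{lem}

\begin{proof}
Let
\[
Z'=G_1R\nu Q\by^*,\qquad Z''=-\bx\nu^*G_1R,\qquad Z_1=Z'+Z''.
\]
By Lemma \ref{lem.structure}, these operators do not depend on $\omega$. The operator $Z'$
vanishes on $(\h_4\oplus\h_5)^\perp$ and has range in $\E\subseteq\h_1\oplus\h_2$. The
operator $Z''$ vanishes on $\F^\perp$, where $\F\subseteq\h_5\oplus\h_6$, and has range in
$\h_2\oplus\h_3$. So both are descending, and $\nu^*Z'=0$, $Z''\nu=0$. Since
$\by^*\nu=-Q$ and $\nu^*\bx=1$, we have
\[
Z'\nu=-G_1R\nu,\qquad \nu^*Z''=-\nu^*G_1R.
\]
Thus $\Gamma_1\nu=0$ and $\nu^*\Gamma_1=0$.

Next, the $2\times2$ matrix
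\[
L=\nu^*(G_2R+G_1RT_1R)\nu
\]
is real and independent of $\omega$, by Lemma \ref{lem.structure}(vi). Write
$LQ=\sqrt2kE_{11}+L'$, where the $(1,1)$ entry of $L'$ is zero, and put $Z_2=\bx L'\by^*$.
Since $y_1\in\h_4$, $y_2\in\h_5$, $x_1\in\h_3$ and $x_2\in\h_2$, the operator $Z_2$ is
descending. We have $\nu^*Z_2\nu=-L'Q$, and $\nu^*T_0^*\nu=-\sqrt2E_{11}Q$ by Lemma
\ref{lem.structure}(i). Therefore
\[
\nu^*\Gamma_2\nu=L-(\sqrt2kE_{11}+L')Q=L-LQ^2=0. \qedhere
\]
\end{proof}

Put $Z=\eps Z_1+\eps^2Z_2$. For $\omega\in\T$ and $\sigma\in\C$ define, whenever the
inverses exist,
\begin{multline*}
\N=2\re\big[(1-\sigma G_\omega)\inv(1-T_\omega)\inv\\
+(1-\sigma k\eps^2T_\omega^*)\inv(1-G_\omega^*)\inv-1+\sigma Z\big].
\end{multline*}

\begin{prop}\label{prop.pos}
Let $0<\gamma\le1$. If $\eps>0$ is small enough, then $\N>0$ for all $\omega\in\T$ and
$|\sigma|\le\gamma\inv$.
\end{prop}

\begin{proof}
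For $\sigma=0$ the operator $\N$ is the operator $N$ of \eqref{defN}. Uniformly in $\omega$
and $|\sigma|\le\gamma\inv$, we have $\N=N_0+\eps\N_1+\eps^2\N_2+O(\eps^3)$, where
\[
\N_1=N_1+2\re(\sigma\Gamma_1),\qquad
\N_2=N_2+2\re\big(\sigma\Gamma_2+\sigma^2G_1^2R\big).
\]
Lemma \ref{lem.Z} gives $\N_1\nu=N_1\nu$. As $G_1^2R$ maps $\M$ into $\F$, it also gives
$\nu^*\N_2\nu=\nu^*N_2\nu$. So $\nu^*\N_1\nu=0$, and \eqref{key} holds with $\N_1,\N_2$ in
place of $N_1,N_2$. Now apply Lemma \ref{lem.schur}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.main}]
Let $\kappa=k\eps^2/\gamma$. Choose $\eps>0$ so small that Proposition \ref{prop.pos}
applies, that $|\kappa|\le\gamma$, and that $T$ and $\gamma\inv G$ have spectra in $\D$. Let
$Y(t)$ be $\gamma\inv$ times the polynomial \eqref{defY}, and let $P(t,s)$ be as in
Proposition \ref{prop.torus}. By \eqref{gauge},
\[
D_tP(t,s)D_t^*=\N\qquad\text{with}\quad\omega=\bar t^{\,6},\quad\sigma=\bar s\bar t/\gamma.
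\]
Hence $P>0$ on $\T^2$, and the triple \eqref{triple} is admissible. Regard $F$ as a
function of the first variable. Then $\theta(F)=F(T)$, and so
$\|\theta\|_{\cb}\ge2+\eps^2/12$ by Lemma \ref{lem.norm}.
\end{proof}

\section{An upper bound for the optimal constant}\label{sec.upper}

In this section $F$ denotes a general matrix over a uniform algebra $\A$. The vectors used in
the next lemma are modelled on the error vector of \cite[Lemma 1]{LS}, and the triple product
is the one that appears in \cite{RS}.

\begin{lem}\label{lem.four}
Let $\Theta:\A\to M_n$ be a unital linear complete contraction. Let $F,H\in M_d(\A)$ have norm
at most $1$, let $x,y\in\C^d\otimes\C^n$ be unit vectors, and let
$r=\re\ip{\Theta(F)x}{y}$. For $a,b\in\R^2$ put
\begin{multline*}
L_\Theta(a,b)=a_1b_1\ip{\Theta(FHF)x}{y}+a_2b_1\ip{\Theta(FH)y}{y}\\
+a_1b_2\ip{\Theta(HF)x}{x}+a_2b_2\ip{\Theta(H)y}{x}.
\end{multline*}
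Then
\[
|L_\Theta(a,b)|^2\le(a_1^2+2ra_1a_2+a_2^2)(b_1^2+2rb_1b_2+b_2^2).
\]
\end{lem}

\begin{proof}
By Fact \ref{facts}(i), $\Theta=I^*\pi(\cdot)I$ with $I$ an isometry and $\pi$ a completely
contractive homomorphism. Then
\[
L_\Theta(a,b)=\big\langle\pi(H)\big(a_1\pi(F)Ix+a_2Iy\big),\
b_1\pi(F)^*Iy+b_2Ix\big\rangle,
\]
and the Cauchy--Schwarz inequality gives the bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.upper}]
Let $(\A,\theta,\alpha)$ be admissible, and write $\Phi=\theta_\alpha$ and
$C=\|\theta\|_{\cb}$. By Fact \ref{facts}(iii), $C$ is the norm of $\theta$ on $M_n(\A)$. The
bidual of $\A$ is a uniform algebra, and the weak-star continuous extensions of $\theta$ and
$\alpha$ form an admissible triple with the same $C$. By weak-star compactness we may
therefore assume that there are $F\in M_n(\A)$ of norm $1$ and unit vectors $x,y$ with
\[
\theta(F)x=Cy,\qquad\theta(F)^*y=Cx.
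\]

By Fact \ref{facts}(ii) there is a matrix $S$, with $1\le S\le C$, such that
$\rho=S\theta(\cdot)S\inv$ is completely contractive. We write $S$ also for $1\otimes S$. From
\[
C=\|S\inv\rho(F)Sx\|\le\|Sx\|,\qquad C=\|S\rho(F)^*S\inv y\|\le C\|S\inv y\|
\]
we deduce that
\begin{equation}\label{eigen}
Sx=Cx,\qquad Sy=y,\qquad\rho(F)x=y,\qquad\rho(F)^*y=x.
\end{equation}

For a matrix $X$ over $\A$, let $X^\sharp$ be the transpose of $\alpha(X)$. Transposition is
isometric on matrices over a uniform algebra, so $\|X^\sharp\|\le\|X\|$. The unital linear
map $\Psi(f)=\rho(\alpha f)^*$ satisfies $\Psi(X)=\rho(X^\sharp)^*$, and hence is completely
contractive. We have
\begin{equation}\label{three}
2\Phi=S\inv\rho(\cdot)S+S\Psi(\cdot)S\inv.
\end{equation}
Put
\[
p=\re\ip{\Phi(F)x}{y},\qquad q=-\re\ip{\Psi(F)x}{y}=-\re\ip{\rho(F^\sharp)y}{x}.
\]
By \eqref{eigen} and \eqref{three}, $2p=C-q/C$. Since $p\le1$ and $q\le1$,
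\begin{equation}\label{CP}
C(C-2)\le q\le1.
\end{equation}
This is the bound $C\le1+\sqrt2$ of Crouzeix and Palencia.

Suppose now that $C\ge7/3$, so that $q\ge7/9$. We use Lemma \ref{lem.four} with
$H=F^\sharp$. For $a\in\R^2$ write $a'=(C^{1/2}a_1,C^{-1/2}a_2)$ and
$a''=(C^{-1/2}a_1,C^{1/2}a_2)$. Then \eqref{eigen} and \eqref{three} give
\[
2L_\Phi(a,b)=L_\rho(a',b')+L_\Psi(a'',b'').
\]
As $\rho$ is multiplicative, \eqref{eigen} also gives
\[
\re L_\rho(a',b')=-C\inv(Ca_1+a_2)(Cb_1+b_2)\,q.
\]
Take $a=(1,-1)$ and $b=(1,\frac13)$, and apply the lemma to $\Phi$ and $\Psi$. We obtain
\[
\frac{(C-1)(C+\frac13)}{C}\,q\le2u_1u_2+v_1v_2\le(2u_1^2+v_2^2)^{1/2}(2u_2^2+v_1^2)^{1/2},
\]
where the nonnegative numbers $u_i,v_i$ are given by
\[
u_1^2=2-2p,\quad u_2^2=\tfrac{10}9+\tfrac23p,\quad
v_1^2=C\inv+C+2q,\quad v_2^2=C\inv+\tfrac19C-\tfrac23q.
\]
The left hand side is at least $\frac{32}{21}q$, because the coefficient of $q$ increases
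with $C$. On the right hand side,
\[
2u_1^2+v_2^2=\Big(4-\frac{17C}9+\frac1C\Big)+\Big(\frac2C-\frac23\Big)q
\le\frac4{189}+\frac4{21}q\le\frac{32}{147}q,
\]
because both brackets decrease with $C$. By \eqref{CP}, $C+C\inv\le2\sqrt2<\frac{26}9$,
and so
\[
2u_2^2+v_1^2\le\frac{32}9+\frac{26}9+2q\le\frac{72}7q.
\]
It follows that
\[
\frac{1024}{441}\le\frac{32}{147}\cdot\frac{72}7=\frac{768}{343}.
\]
This is false, as the left side exceeds $2.3$ and the right side does not. Hence $C<7/3$.
The inequality $\mathbf K>2$ follows from Theorem \ref{thm.main}.
\end{proof}

\section{Appendix on complete bounds and Schur complements}

We collect here the standard results that were used above. Proofs of the first three may be
found in Chapters 7, 9 and 8 of \cite{Pa}, respectively.

\begin{fact}\label{facts}
Let $\A\subseteq C(X)$ be a uniform algebra.
\begin{enumerate}[(i)]
\item (Arveson) Every unital linear complete contraction $\Theta:\A\to M_n$ has the form
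$\Theta(f)=I^*\pi(f)I$, where $\pi$ is a unital $*$-representation of $C(X)$ and $I$ is an
isometry.
\item (Paulsen) If $\theta:\A\to M_n$ is a unital completely bounded homomorphism, then there
is an invertible $S$ such that $S\theta(\cdot)S\inv$ is completely contractive and
$\|S\|\|S\inv\|=\|\theta\|_{\cb}$. By polar decomposition and scaling, one may take
$1\le S\le\|\theta\|_{\cb}$.
\item (Smith) The completely bounded norm of a bounded linear map $\A\to M_n$ equals its
norm on $M_n(\A)$.
\end{enumerate}
\end{fact}

The last result is the usual second-order test for positivity.

\begin{lem}\label{lem.schur}
Let $N=N_0+\eps N_1+\eps^2N_2+O(\eps^3)$ be self-adjoint matrices that depend on $\eps>0$ and
on a further parameter. Assume that $N_0\ge0$ is independent of that parameter, and that
$N_1$, $N_2$ and the constant in the remainder are bounded uniformly in it. Let $\nu$ be an
injective matrix with range $\ker N_0$. Suppose that, for some $c>0$ and all values of the
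parameter,
\[
\nu^*N_1\nu=0,\qquad\nu^*N_2\nu-\nu^*N_1N_0^\dagger N_1\nu\ge c.
\]
Then, for all sufficiently small $\eps$, we have $N>0$ for all values of the parameter.
\end{lem}

\begin{proof}
Let $\mu$ be the inclusion map of $(\ker N_0)^\perp$. The matrix $\bbm\mu&\nu\ebm$ is
invertible, so $N$ is congruent to
\[
\bbm\mu^*N_0\mu+O(\eps)&\eps\mu^*N_1\nu+O(\eps^2)\\
\eps\nu^*N_1\mu+O(\eps^2)&\eps^2\nu^*N_2\nu+O(\eps^3)\ebm .
\]
The upper left block is positive definite for small $\eps$. Since
$\mu(\mu^*N_0\mu)\inv\mu^*=N_0^\dagger$, the Schur complement of that block is
\[
\eps^2\big(\nu^*N_2\nu-\nu^*N_1N_0^\dagger N_1\nu\big)+O(\eps^3).
\]
This too is positive definite for small $\eps$, uniformly in the parameter.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ALY} J. Agler, Z. A. Lykova and N. J. Young, On the operators with numerical range
in an ellipse, {\em J. Funct. Anal.} {\bf 287} (2024).

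\bibitem{ACV} P. \AA hag, R. Czy\.z and J. Virtanen, The complete Crouzeix conjecture in
dimension three and the Clou\^atre--Ostermann--Ransford conjecture, arXiv:2608.27346 (2026).

\bibitem{BOV} C. Badea, R. O'Loughlin and J. Virtanen, On the abstract approach to spectral
constants: a proof of the Clou\^atre--Ostermann--Ransford conjecture, arXiv:2609.03637 (2026).

\bibitem{Be} C. A. Berger, A strange dilation theorem, {\em Notices Amer. Math. Soc.}
{\bf 12} (1965) 590.

\bibitem{COR} R. Clou\^atre, M. Ostermann and T. Ransford, An abstract approach to the
Crouzeix conjecture, {\em J. Operator Theory} {\bf 90} (2023) 209--221.

\bibitem{Crabb} M. J. Crabb, The powers of an operator of numerical radius one,
{\em Michigan Math. J.} {\bf 18} (1971) 253--256.

\bibitem{Cr04} M. Crouzeix, Bounds for analytical functions of matrices,
{\em Integral Equations Operator Theory} {\bf 48} (2004) 461--477.

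\bibitem{CP} M. Crouzeix and C. Palencia, The numerical range is a $(1+\sqrt2)$-spectral set,
{\em SIAM J. Matrix Anal. Appl.} {\bf 38} (2017) 649--655.

\bibitem{DD} B. Delyon and F. Delyon, Generalization of von Neumann's spectral sets and
integral representation of operators, {\em Bull. Soc. Math. France} {\bf 127} (1999) 25--41.

\bibitem{HM} M. Hartz and J. E. McCarthy, From Clou\^atre--Ostermann--Ransford to
Okubo--Ando, preprint (2026).

\bibitem{Jin} S. Jin, The numerical range is a 2-spectral set, Preprints.org, manuscript
202607.1919 (2026).

\bibitem{LS} E. Lorist and F. L. Schwenninger, A solution to Crouzeix's conjecture,
arXiv:2608.03841 (2026).

\bibitem{OA} K. Okubo and T. Ando, Constants related to operators of class $C_\rho$,
{\em Manuscripta Math.} {\bf 16} (1975) 385--394.

\bibitem{OAI1} OpenAI, The complete Crouzeix theorem: optimal similarity and a common
positive boundary representation, preprint, 23 September 2026.

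\bibitem{OAI2} OpenAI, A direct proof of the complete Crouzeix inequality, preprint,
26 September 2026.

\bibitem{Pa} V. I. Paulsen, {\em Completely Bounded Maps and Operator Algebras},
Cambridge University Press, 2002.

\bibitem{PT} M. Putinar and G. Tsikalas, A general framework for universal bounds on the
analytic functional calculus, arXiv:2611.01503 (2026).

\bibitem{RS} T. Ransford and F. L. Schwenninger, Remarks on the Crouzeix--Palencia proof that
the numerical range is a $(1+\sqrt2)$-spectral set, {\em SIAM J. Matrix Anal. Appl.}
{\bf 39} (2018) 342--345.

\end{thebibliography}
\end{document}
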